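\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem*}{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\title[Fussy frogs]{Fussy frogs, stable marriage,\\ and an essential singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fussy friendly frogs is a game played on green and red Poisson points of
intensities $1$ and $\rho$. The first player's winning moves are the points
left single by a stable matching in which red may not marry red. We determine
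how rare these points are on the line: their intensity is positive for every
$\rho$, and equals $\exp(-(K+o(1))/\sqrt\rho)$ as $\rho\to0$, for an explicit
constant $K$. In every dimension the intensity is at most
$\exp(-c/\sqrt\rho)$ for small $\rho$.
\end{abstract}

\maketitle

\section{Fussy frogs}

A pond holds green and red lily pads, at the points of two independent Poisson
processes in $\R^d$ with intensities $1$ and $\rho$. Call two points
\df{compatible} unless both are red. Alice puts a frog on a point, and Bob puts
a second frog on a compatible point. From then on they alternate. A move takes
one frog to a new point, so that the frogs remain on distinct compatible points
and end up strictly closer. Whoever is stuck loses. This is the game of
\df{fussy friendly frogs} of Deijfen, Holroyd and Martin \cite{DHM}.

As they explain, the game is solved by a matching. Start a clock, and at time
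$t$ marry any two compatible points that are at distance $t$ and are both still
\df{single}. The outcome is the unique stable matching. Bob wins by always
moving to a married couple, and he can do so unless Alice opens on a point that
stays single forever. Such points are red. Write $\theta_d(\rho)$ for their
intensity. By ergodicity, Alice wins almost surely if $\theta_d(\rho)>0$.

The open problem in \cite{DHM} asks whether $\theta_d(\rho)$ can vanish for
some $\rho>0$. Holroyd, Martin and Peres \cite{HMP} conjectured that it cannot.
They proved the analogous statement for a hierarchical metric, and showed that
$\theta_d(\rho)\to\rho e^{-1/\rho}$ as $d\to\infty$. How large is Alice's margin
in a fixed dimension? On the line we can answer precisely, and the answer is far
larger than the high-dimensional formula suggests.

To state it, define for functions $\varphi$ on $[1,\infty)$
\[
 \cK\varphi(y)=\frac14\int_0^y\int_1^{1+w}\varphi(1+z)\,\frac{dz}{z}\,\frac{dw}{w}.
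\]
Since $\log(1+w)+w\le 2w$, this operator has norm at most $1/2$ for
$\|\varphi\|=\sup_y|\varphi(y)|/y$. Hence $\Phi=1+\cK\Phi$ has a unique solution
of finite norm. It is continuous, and $1\le\Phi(1)\le2$. Put
\[
 K=\pi/\sqrt{\Phi(1)}.
\]
(A rough numerical iteration, which we never use, gives $K\approx2.7$.)

\begin{theorem}\label{line}
For every $\rho>0$ we have $\theta_1(\rho)\ge\rho\exp(-\pi\sqrt{2/\rho})$.
Moreover,
\[
 \lim_{\rho\to0}\sqrt\rho\,\log\theta_1(\rho)=-K.
\]
\end{theorem}

\begin{theorem}\label{alld}
For every $d\ge1$ there is a $c>0$ such that
$\theta_d(\rho)\le\exp(-c/\sqrt\rho)$ for all sufficiently small $\rho$.
\end{theorem}

We also find out how the red points take over. Let $g(t)$ and $r(t)$ be the
intensities of green and red points that are single at time $t$.

\begin{theorem}\label{secant}
Let $d=1$ and $0\le x<K$. With $t=\exp(x/\sqrt\rho)$,
\[
 \frac{r(t)}{\rho\,g(t)}\longrightarrow\sec^2\Big(\frac{\pi x}{2K}\Big)
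 \qquad\text{as }\rho\to0.
\]
\end{theorem}

Here is the heuristic reason for the square root. Two red points that meet do
not marry, and the pair can later absorb one green point and still leave a
survivor. By time $t$ there have been about $\log t$ scales for the meeting and
about $\log t$ for the absorption. So red has gained an advantage of relative
size $\rho(\log t)^2$. This becomes decisive when $\log t$ is of order
$\rho^{-1/2}$, and by then the single points have intensity about $t^{-d}$. We
expect the same order in every dimension, but for $d\ge2$ we prove only the
upper bound. In particular, this article does not show that $\theta_d$ is
always positive when $d\geq 2$.

A singularity of the same form was predicted by Derrida and Retaux \cite{DR} for
a recursive model of depinning, which resembles the hierarchical recursion in
\cite{HMP}. For that model the exponent $1/2+o(1)$ was proved in \cite{CDDHLS},
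and a solvable variant is treated in \cite{HuMP}. We use none of these results.
Lemma~\ref{det} is a matrix version of a linearization known for one-color
coarsening on the line \cite{BDG,GM}. The proof of Theorem~\ref{alld} is in the
spirit of the tree-graph inequalities of \cite{AN}. Stable matchings of Poisson
points go back to \cite{HPPS}, where the device of erasing married couples
already appears.

We use the multivariate Mecke formula \cite[Theorem~4.4]{LP} freely, together
with the following facts from \cite[Propositions~2.1 and 2.2]{HMP}, which hold
almost surely for all configurations below. Fix $t$. Given a matching of
compatible pairs at distances less than $t$, let $\tau(x)$ be the distance from
$x$ to its partner, or $t$ if there is none. The couples married before time $t$
form the \emph{only} such matching for which
\begin{equation}\label{stable}
 |x-y|\ge\min\{\tau(x),\tau(y)\}\quad\text{for all compatible }x\ne y.
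\end{equation}
Thus erasing couples and single points does not affect the remaining points up
to time $t$. Also, whether a given point is single at time $t$ is determined by
the finitely many paths from it with decreasing steps shorter than $t$.

\section{Frogs on a line}

In this section and the next, $d=1$. The colors $G$ and $R$ have intensities
$w_G=1$ and $w_R=\rho$, and $\mu=1+\rho$.

\subsection{Gaps}

A single point cuts the line in two.

\begin{lemma}\label{cut}
A point $z$ is single at time $t$ if and only if it is single at time $t$ both
when everything to its left is erased and when everything to its right is
erased. In that case the marriages before time $t$ are those of the two
one-sided configurations.
\end{lemma}

\begin{proof}
If $z$ is single, no couple straddles it, since a green member of that couple
would have preferred $z$. So either side can be erased. Conversely, take the
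union of the two one-sided matchings. If $x<z<y$ and the pair $x,y$ violated
\eqref{stable}, with $x$ green say, then so would the pair $x,z$.
\end{proof}

Place points of colors $i$ and $j$ at $0$ and $x$, with Poisson points between
them and nothing outside. Let $F_t^{ij}(x)$ be the probability that the two ends
are the only single points at time $t$. Write
\[
 a(x)=F_x^{GG}(x),\qquad b(x)=F_x^{GR}(x),\qquad h(x)=F_x^{RR}(x).
\]
For $t>x$ we have $F_t^{RR}(x)=h(x)$, while the other entries vanish. If the
event defining $b(x)$ occurs, it still occurs when the green end is painted red.
Therefore
\begin{equation}\label{paint}
 h\ge b.
\end{equation}

Next, place a \df{sentinel} of color $i$ at $0$, with Poisson points on
$(0,\infty)$. Let $u_i(t)>0$ be the probability that it is single at time $t$,
and abbreviate
\[
 u=u_G,\qquad v=u_R,\qquad \kappa=v/u.
\]
Lemma~\ref{cut} and the Mecke formula give a \df{product rule}. The probability
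density that at time $t$ a sentinel of color $i_0$ at $x_0=0$ is single, and the
next $n$ single points are $x_1<\dots<x_n$ with colors $i_1,\dots,i_n$, is
\[
 u_{i_n}(t)\prod_{k=1}^n w_{i_k}F_t^{i_{k-1}i_k}(x_k-x_{k-1}).
\]
Given this event, the points beyond $x_n$ form a fresh half-line process,
conditioned on its sentinel $x_n$ being single at time $t$. Similarly
$g=u^2$ and $r=\rho v^2$, so that $\theta_1=\rho\,v(\infty)^2$.

A marriage always joins consecutive single points, so
\begin{equation}\label{uv}
 u'=-au-\rho bv,\qquad v'=-bu.
\end{equation}
(Derivatives are understood almost everywhere.) Let $m(s)$ be the matrix with
entries $m^{GG}=a(s)$, $m^{GR}=m^{RG}=b(s)$ and $m^{RR}=0$. Decomposing
according to the last marriage inside a gap gives
\begin{equation}\label{gap}
 F_t^{ij}(x)=e^{-\mu x}+\int_0^t\sum_{k,l}w_kw_l\,m^{kl}(s)\,
 (F_s^{ik}*F_s^{lj})(x-s)\,ds-m^{ij}(x)\mathbf 1[x<t].
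\end{equation}
There is always a next single point after the sentinel, so
\begin{equation}\label{eigen}
 u_i(t)=\sum_j w_ju_j(t)\int_0^\infty F_t^{ij}(x)\,dx.
\end{equation}
Define
\[
 q(t)=\rho\int_0^\infty F_t^{RR},\qquad H(t)=\rho\int_0^t h,\qquad
 B(t)=\int_0^t b.
\]
By \eqref{eigen}, $H\le q\le1$ and $\int_0^\infty F_t^{GR}=\kappa(1-q)$.

\subsection{Alice always wins}

Run the half-line process \emph{without} a sentinel, and let $D_s$ be the
position of the leftmost single point at time $s$. A sentinel has no effect
until it marries, and a green one is single at time $t$ precisely when $D_s>s$
for all $s<t$. Fix a final time $T$. For $t\le T$ and $\ell\ge0$ let
\[
 U_i(t,\ell)=\PP\big(\text{a sentinel of color $i$ is single at time $t$, and }
 D_s+\ell>s\text{ for }t\le s\le T\big).
\]
This is increasing in $\ell$, and $U_G(t,0)=u(T)$. The next identity says that a
red sentinel does better than a green one by sheltering behind another red
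point.

\begin{prop}\label{shelter}
For every $T>0$,
\[
 v(T)=u(T)+H(T)v(T)+\int_0^T b(t)\int_0^t\rho h(x)\,U_G(t,x+t)\,dx\,dt.
\]
\end{prop}

\begin{proof}
Split the event that a red sentinel is single at time $T$ into three parts. If
$D_s>s$ for all $s\le T$, we get $u(T)$. If $D_T\le T$, the leftmost single point
is red, and the product rule gives $H(T)v(T)$.

Otherwise there is a last time $t<T$ at which $D_t\le t$. At that moment the
leftmost single point is a red one at some $x\le t$, and it marries a green one
at $x+t$. The two gaps contribute $\rho h(x)\,dx$ and $b(t)\,dt$. The points
beyond $x+t$ must leave the green point single until time $t$, and must keep
$D_s>s$ from then until $T$. This has probability $U_G(t,x+t)$.
\end{proof}

\begin{cor}\label{runaway}
Let $J(t)=1+\int_0^t Hb$. For every $t_0\ge0$,
\[
 \log\frac{v(t_0)}{v(\infty)}\le\frac{\pi}{\sqrt{2\rho J(t_0)}}.
\]
\end{cor}

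\begin{proof}
Since $U_G\ge u(T)$, Proposition~\ref{shelter} gives $\kappa\ge J$. By
\eqref{paint}, $H\ge\rho B$. So for $t\ge t_0$,
\[
 \kappa(t)\ge J(t_0)+\tfrac12\rho\big(B(t)-B(t_0)\big)^2.
\]
By \eqref{uv}, $-v'/v=B'/\kappa$. Integrating this from $t_0$ to $\infty$ gives
at most $\int_0^\infty(J(t_0)+\rho y^2/2)^{-1}dy$, which is the stated bound.
\end{proof}

Taking $t_0=0$ proves the first assertion of Theorem~\ref{line}.

\section{The exact rate}

The argument above was wasteful in two places: inequality \eqref{paint}, and the
bound $U_G\ge u(T)$. We now replace both by asymptotic equalities.

\subsection{A determinant}

Green points marry each other at a rate that can be computed almost exactly. Let
$a_0(x)=(1-e^{-2\mu x})/(2x)$.

\begin{lemma}\label{det}
Almost everywhere, $a=a_0-\sum_{n\text{ odd}}(\rho h)^{*n}/n$. In particular,
\[
 a(x)\le a_0(x)\le\frac1{2x},\qquad \int_0^t(a_0-a)\le\artanh H(t).
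\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and let a hat denote the Laplace transform at $\lambda$. Define
symmetric matrices by
\[
 X_t^{ij}=\sqrt{w_iw_j}\,\widehat F_t^{ij},\qquad
 Y_t^{ij}=\sqrt{w_iw_j}\,m^{ij}(t).
\]
Then \eqref{gap} reads $X'=e^{-\lambda t}(XYX-Y)$. By \eqref{eigen}, the matrix
obtained by putting $\lambda=0$ in $X_t$ has a positive eigenvector with
eigenvalue $1$. So $X_t$ has spectral radius less than $1$. By cyclicity of the
trace,
\[
 \frac d{dt}\log\det(I\mp X)=\pm e^{-\lambda t}\tr\big(Y(I\pm X)\big),
\]
and hence
\[
 \frac d{dt}\log\frac{\det(I+X)}{\det(I-X)}=-2e^{-\lambda t}a(t).
\]
The matrix $X_0$ has eigenvalues $0$ and $\mu/(\mu+\lambda)$. As $t\to\infty$,
$X_t$ tends to the diagonal matrix with entries $0$ and $\rho\widehat h<1$.
Integrating,
\[
 \widehat a=\tfrac12\log(1+2\mu/\lambda)-\artanh(\rho\widehat h).
\]
The first term on the right is $\widehat a_0$. Expand the second in powers and
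invert the transform. Finally, $\int_0^t(\rho h)^{*n}\le H(t)^n$.
\end{proof}

\subsection{While red is rare}

Fix $A>1$. Let $T_A$ be the first time at which $\kappa=A$, or
$\exp(K/\sqrt\rho)$ if that is smaller. For the rest of this section $\rho$ is
small, and implied constants depend only on $A$ unless otherwise indicated.
Recall that $\kappa\ge1$.

\begin{lemma}\label{slow}
For $0<s\le t\le T_A$ the following hold.
\begin{enumerate}
\item[(i)] The quantities $\rho B(t)$, $q(t)$, $H(t)$ and $\int_0^t(a_0-a)$ are
all $O(\sqrt\rho)$.
\item[(ii)] $u(t)=(1+O(\sqrt\rho))\exp(-\int_0^ta_0)$. In particular
$u(t)\asymp(1+t)^{-1/2}$.
\item[(iii)] $\int_s^tb=O(1+\log(t/s))$.
\item[(iv)] $H(t)=\rho\int_1^{t\vee1}\kappa(y)^2\,\frac{dy}{2y}+O(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{uv},
\begin{equation}\label{logs}
 -\log u(t)=\int_0^t(a+\rho b\kappa),\qquad
 \int_s^tb\le A\log\frac{v(s)}{v(t)}.
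\end{equation}
Since $v\ge u$, we get $B(t)\le-A\log u(t)\le A\int_0^ta_0+\rho A^2B(t)$. As
$t\le\exp(K/\sqrt\rho)$, it follows that $B(t)=O(\rho^{-1/2})$. Integrating
\eqref{gap} over $x$ gives
\begin{equation}\label{q}
 q'=\rho a\kappa^2(1-q)^2+2\rho b\kappa q(1-q),\qquad q(0)=\rho/\mu.
\end{equation}
Hence $H\le q=O(\sqrt\rho)$, and Lemma~\ref{det} completes (i). Now (ii) and
(iii) follow from \eqref{logs}, because $u\le v\le Au$.

For (iv), substituting (i) into \eqref{q} gives
$H(t)\le q(t)=\rho\int_0^t\kappa^2a+O(\rho)$. In the other direction, keep only
the term $k=l=G$ in \eqref{gap}. This yields
\[
 H(t)\ge\rho\int_0^{t/3}a(s)\Big(\int_0^{t/3}F_s^{GR}\Big)^2ds.
\]
If a red sentinel is single at time $s\le t/3$ and the next single point lies
beyond $t/3$, then the sentinel is still single at time $t/3$. So
$u(s)\int_{t/3}^\infty F_s^{GR}\le v(t/3)$, and therefore
\[
 \int_0^{t/3}F_s^{GR}\ge\kappa(s)-O(\sqrt\rho)-O\Big(\sqrt{\tfrac{1+s}{1+t}}\Big).
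\]
Since $a(s)\le\min\{1,1/(2s)\}$, we obtain
$H(t)\ge\rho\int_0^t\kappa^2a-O(\rho)$. Finally, by (i), replacing $a(y)$ with
$\mathbf 1[y\ge1]/(2y)$ changes $\int_0^t\kappa^2a$ by $O(1)$.
\end{proof}

\subsection{Second chances}

Next we compute the value of a head start. Let $T\le T_A$, and put
$\Xi(t,\ell)=U_G(t,\ell)/u(T)$.

\begin{lemma}\label{start}
We have $\Xi(t,\ell)=O(\ell/t)$ for $0<t\le T$ and $\ell\ge t$. For each fixed
$y\ge1$, we have $\Xi(t,yt)\to\Phi(y)$ as $\rho\to0$, $t\to\infty$ and
$T/t\to\infty$.
\end{lemma}

\begin{proof}
Consider the time $s>t$ at which a green sentinel would marry. If $s>T-\ell$,
the condition in the definition of $U_G(t,\ell)$ holds automatically. Otherwise
the leftmost single point, which is at $s$, must marry its right neighbor at
some time $s'\in(s,s+\ell)$. That neighbor is at $s+s'$, and it serves as the
sentinel of a fresh half-line. By the product rule,
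\begin{multline}\label{UG}
 U_G(t,\ell)=u(t\vee(T-\ell))\\
 +\iint\Big[a(s)a(s')U_G+\rho\,a(s)b(s')U_R+\rho\,b(s)b(s')U_G\Big]\,ds'\,ds.
\end{multline}
Here the integral is over $t<s<T-\ell$ and $s<s'<s+\ell$, and the functions
$U_i$ inside it are evaluated at $(s',\ell+s+s')$. For a red sentinel the same
reasoning gives an inequality,
\begin{equation}\label{UR}
 U_R(t,\ell)\le v(t\vee(T-\ell))
 +\iint\Big[b(s)a(s')U_G+\rho\,b(s)b(s')U_R\Big]\,ds'\,ds.
\end{equation}

Assume $\ell\ge t$. For nonnegative functions $\alpha,\beta$ set
\[
 I(\alpha,\beta)=\int_t^T\alpha(s)\int_s^{(s+\ell)\wedge T}\beta(s')\,
 \frac{\ell+s+s'}{s'}\,ds'\,ds.
\]
Call $\alpha$ \df{tame} if $\int_s^{s'}\alpha=O(1+\log(s'/s))$ for
$t\le s\le s'\le T$. The functions $a$, $b$ and $1/(2s)$ are tame, and summing
over dyadic intervals shows that a tame $\alpha$ satisfies
$\int_s^T\alpha(z)\,dz/z=O(1/s)$. If $\beta(s')\le1/(2s')$, the inner integral is
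at most $\frac12(\log(1+\ell/s)+\ell/s)\le\ell/s$. Hence
\begin{equation}\label{I1}
 I(a,a)\le\frac{\ell}{2t},\qquad I(b,a)=O(\ell/t).
\end{equation}
Moreover, if one of $\alpha,\beta$ is tame and the other has integral at most
$\epsilon$ over $[t,T]$, then
\begin{equation}\label{I2}
 I(\alpha,\beta)=O(\epsilon\ell/t).
\end{equation}
To see this, bound the fraction in $I$ by $2+\ell/s'$. If $\beta$ is tame, the
inner integral is $O(1+\ell/s)$. If $\alpha$ is tame, integrate over $s$ first.
It ranges over $(s_0,s')$, where $s_0=t\vee(s'-\ell)$, and
$s'/s_0\le\min\{s'/t,\,1+\ell/t\}$. So
$(1+\log(s'/s_0))(2+\ell/s')=O(\ell/t)$.

Let $N_i$ be the supremum of $(t/\ell)\,U_i(t,\ell)/u(T)$ over $0<t\le T$ and
$\ell\ge t$. It is finite because $U_i\le1$. By Lemma~\ref{slow}(ii), the first
terms on the right of \eqref{UG} and \eqref{UR} are $O(u(T)\ell/t)$: they are
$O(u(T))$ if $\ell\le T/2$, and $O(u(T)\sqrt{T/t})$ in any case. Since
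$\rho B(T)=O(\sqrt\rho)$, \eqref{I1} and \eqref{I2} give
\[
 N_G\le O(1)+\tfrac12N_G+O(\sqrt\rho)(N_G+N_R),\qquad
 N_R\le O(1+N_G)+O(\sqrt\rho)N_R.
\]
Thus $N_G$ and $N_R$ are $O(1)$, which proves the first claim.

Let $\Phi^+(y)$ and $\Phi^-(y)$ be the upper and lower limits of $\Xi(t,yt)$ in
the stated regime. They are increasing in $y$, and are $O(y)$. Divide \eqref{UG}
by $u(T)$, with $\ell=yt$. The first term tends to $1$, by
Lemma~\ref{slow}(ii). The terms containing $\rho$ tend to $0$, by \eqref{I2}.
Also by \eqref{I2}, we may replace $a(s)$ and $a(s')$ with $1/(2s)$ and
$1/(2s')$, because $\int_t^T(1/(2s)-a(s))\,ds\to0$. Now rescale $s$ and $s'$ by
$t$, and note that
\[
 \int_1^\infty\int_s^{s+y}\varphi\Big(\frac{y+s+s'}{s'}\Big)\frac{ds'\,ds}{4ss'}
 =\cK\varphi(y),
\]
by the substitution $w=y/s$, $z=(y+s)/s'$. The first claim provides an
integrable dominating function, so Fatou's lemma gives
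\[
 \Phi^+\le1+\cK\Phi^+,\qquad \Phi^-\ge1+\cK\Phi^-.
\]
As $\cK$ is a positive operator of norm at most $1/2$, iteration yields
$\Phi^+\le\Phi\le\Phi^-$.
\end{proof}

\subsection{The secant law}

\begin{proof}[Proof of Theorems \ref{line} and \ref{secant}]
For $T\le T_A$, Proposition~\ref{shelter} says that
\[
 \kappa(T)(1-H(T))=1+\int_0^Tb(t)\int_0^t\rho h(x)\,\Xi(t,x+t)\,dx\,dt.
\]
Here $\Xi=O(1)$, by Lemma~\ref{start}. Fix a large $L$. By Lemma~\ref{slow}, the
regions $t\le L$ and $t\ge T/L$ contribute $O_L(\sqrt\rho)$ to the integral. So
does the region $x\ge t/L$, because $H(t)-H(t/L)=O_L(\rho)$. In the remaining
region, $\Xi(t,x+t)$ lies between $\Xi(t,t)$ and $\Xi(t,(1+1/L)t)$. Also
$\int_0^THb=O(1)$. Let $\rho\to0$ and then $L\to\infty$. Lemma~\ref{start} and
the continuity of $\Phi$ give
\begin{equation}\label{kap}
 \kappa(T)=1+\Phi(1)\int_0^THb+o(1),
\end{equation}
uniformly in $T\le T_A$. In particular $T_A>1$ for small $\rho$.

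By \eqref{uv}, $b=\kappa a-\kappa'+\rho b\kappa^2$. Integration by parts shows
that $\int_0^TH\kappa'=O(\sqrt\rho)$, since $H$ is increasing and
$O(\sqrt\rho)$. With Lemma~\ref{slow}(i) we obtain, for $T\ge1$,
\begin{equation}\label{Hb}
 \int_0^THb=\int_1^TH(t)\kappa(t)\,\frac{dt}{2t}+O(\sqrt\rho).
\end{equation}
Change variables by $t=\exp(x/\sqrt\rho)$, and put $k(x)=\kappa(t)$ and
$Q(x)=H(t)/\sqrt\rho$. For $0\le x\le\sqrt\rho\log T_A$ these functions are
bounded, and \eqref{kap}, \eqref{Hb} and Lemma~\ref{slow}(iv) become
\[
 k(x)=1+\frac{\Phi(1)}2\int_0^xQk+o(1),\qquad Q(x)=\frac12\int_0^xk^2+o(1).
\]
Without the error terms, the solution on $[0,K)$ is
\[
 k(x)=\sec\frac{\pi x}{2K},\qquad Q(x)=\frac K\pi\tan\frac{\pi x}{2K}.
\]
Let $x_A<K$ be the point at which this secant equals $A$. By Gronwall's
inequality, for each $x'<K$ the true function $k$ is uniformly within $o(1)$ of
the secant on $[0,x'\wedge\sqrt\rho\log T_A]$. It follows that
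$\kappa(T_A)=A$ for small $\rho$, and that $\sqrt\rho\log T_A\to x_A$. Since $A$
is arbitrary and $r/(\rho g)=\kappa^2$, this proves Theorem~\ref{secant}.

Now $v(T_A)^2\asymp1/T_A$. By \eqref{kap}, $J(T_A)$ tends to
$J_A=1+(A-1)/\Phi(1)$. Since $\theta_1=\rho\,v(\infty)^2$ and
$v(\infty)\le v(T_A)$, Corollary~\ref{runaway} with $t_0=T_A$ gives
\[
 -x_A-\pi\sqrt{2/J_A}\le\liminf_{\rho\to0}\sqrt\rho\log\theta_1
 \le\limsup_{\rho\to0}\sqrt\rho\log\theta_1\le-x_A.
\]
As $A\to\infty$ we have $x_A\to K$ and $J_A\to\infty$.
\end{proof}

\section{Higher dimensions}

When $d\ge2$, single points no longer cut space into independent pieces. Our
substitute is an exact identity that comes from parity.

Fix $t=2^n$ with $n\ge1$, and stop the clock at time $t$. Let $\omega$ consist
of the Poisson points in a large box $\Lambda$, and define $\tau$ as in
\eqref{stable}. For $s\le t$, define the \df{vacant set}
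\[
 V_s(\omega)=\big\{z:\ |x-z|\ge\min\{\tau(x),s\}\text{ for all }x\in\omega\big\}.
\]
Up to a null set, these are the places where an extra green point would still be
single at time $s$. We write $|Q|$ for the volume of a set $Q$.

\subsection{Odd and even}

\begin{lemma}\label{parity}
Let $Q\subseteq\Lambda$ be a Borel set of diameter less than $s\le t$. Let
$z_1,\dots,z_k$ be at distance at least $s$ from $Q$, let
$s_1,\dots,s_k\le t$, and let $E$ be the event that $z_i\in V_{s_i}(\omega)$ for
all $i$. Then
\[
 \E\big[\,|Q\cap V_s(\omega)|\,;\,E\,\big]\le\min\{1,|Q|\}\,\PP(E).
\]
\end{lemma}

\begin{proof}
Call a set $\xi\subseteq\omega\cap Q$ of green points \df{removable} if it is a
union of couples and $\xi\subseteq V_s(\omega\setminus\xi)$. Erasing couples does
not change $\tau$ elsewhere, so a union of removable sets is removable. Let $\xi$
be the largest one, and put $\eta=\omega\setminus\xi$ and $W=Q\cap V_s(\eta)$.
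Then $\eta$ has no nonempty removable set, since such a set could be added to
$\xi$.

Conversely, let $\eta$ be any configuration with no nonempty removable set, and
let $\xi$ be an even number of green points in $Q\cap V_s(\eta)$. On their own,
the points of $\xi$ would all marry before time $s$. The union of the matchings
of $\eta$ and $\xi$ satisfies \eqref{stable}, so it is the matching of
$\eta\cup\xi$. Thus $\xi$ is removable. It is the largest removable set, since
the extra points of a larger one would be removable in $\eta$.

By this correspondence and the Mecke formula, the conditional law of $\xi$ given
$\eta$ is that of a unit-intensity Poisson process on $W$, conditioned to have
even size. Almost every $z\in Q$ belongs to $V_s(\omega)$ if and only if $z\in W$
and $z$ is left single in the matching of $\xi\cup\{z\}$. Exactly one point of
this odd set is left single. So, by symmetry,
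\[
 \E\big[\,|Q\cap V_s(\omega)|\ \big|\ \eta\,\big]
 =\frac1{\cosh|W|}\sum_{j\text{ even}}\frac1{j!}\,\frac{|W|^{j+1}}{j+1}
 =\tanh|W|\le\min\{1,|Q|\}.
\]
The points of $\xi$ have $\tau<s$, so they cannot affect the vacancy of any
$z_i$. Hence $E$ is determined by $\eta$.
\end{proof}

\subsection{Counting accomplices}

A red point can be single at time $t$ at a place that is not vacant, but only
because of other red points. We arrange these accomplices and their partners in
a tree, and integrate them out one at a time.

\begin{proof}[Proof of Theorem \ref{alld}]
Assume $\rho\le1$. Let $Q_0\subseteq\Lambda$ be a cube of diameter $t/2$, and let
$y_0\in Q_0$ be a red point that is single at time $t$. Start with $S=\{y_0\}$,
and give $y_0$ \df{level} $n$. For $k=n-1,n-2,\dots$ in turn (including negative
$k$), do the following for as long as possible. Choose a red point $y$ with
\[
 \tau(y)\ge2^k\qquad\text{and}\qquad 2^k\le\dist(y,S)<2^{k+1}.
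\]
Give it level $k$, let its \df{parent} be the nearest point of $S$, and add it
to $S$. Once all the red points have been chosen, run through
$k=n-1,n-2,\dots$ again with the same rule, this time choosing among their green
partners.

Suppose that a candidate $y$ has $\tau(y)\ge2^j$ and $\dist(y,S)<2^{j+1}$ when
step $j$ begins. Then $\dist(y,S)<2^j$ when that step ends, and likewise for all
later steps, so $y$ eventually joins $S$. This has two consequences. First, if a
red $y\in S$ has level $k$, then $S$ contains every red $x$ with
$|x-y|<\min\{\tau(x),2^k\}$. Second, $S$ contains the partners of all its red
points. So $S$ is a union of couples and single points, and erasing it leaves
$\tau$ unchanged elsewhere. The first consequence and \eqref{stable} now show
that
\begin{equation}\label{vacant}
 y\in V_{2^k}(\omega\setminus S)\quad\text{for every $y\in S$ of level $k$.}
\end{equation}

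Partition the annulus $\{1\le|z|<2\}$ into finitely many Borel sets $A_j$ of
diameter less than $1$. Label each point $y\ne y_0$ of $S$ with its color, its
level $k$, and the index $j$ for which $y-\mathrm{parent}(y)\in2^kA_j$. Points of
the same color and level $k$ are at least $2^k$ apart, so siblings have distinct
labels. We obtain a labelled rooted tree.

For each tree that can arise, fix an order of its vertices: first the red ones
by decreasing level, then the green ones by decreasing level, with parents
before children. In any realization of the tree, a point of level $k$ is at
distance at least $2^k$ from all earlier points.

By the Mecke formula, the expected number of single red points in $Q_0$ is at
most a sum over trees. The term for a tree is $\rho^{\#\text{red vertices}}$
times the integral, over positions in $\Lambda$ obeying these geometric
constraints, of the probability that each position of level $k$ lies in
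$V_{2^k}(\omega)$; here we used \eqref{vacant}. Integrate out the vertices in
reverse order. A vertex of level $k<n$ ranges over a subset of a translate of
$2^kA_j$, at distance at least $2^k$ from the vertices that remain. By
Lemma~\ref{parity} it contributes a factor at most
$\gamma_k=\min\{1,2^{(k+2)d}\}$. The root contributes at most $1$.

The root has no partner, so at least half of the other vertices are red. Our sum
is therefore at most $\rho f$, where
\[
 f=\sum_{\text{trees}}\ \prod_{\text{non-root vertices}}\sqrt\rho\,\gamma_k,
\]
and we may now allow all finite rooted trees in which siblings have distinct
labels. The sum of $\gamma_k$ over all labels is at most $Cn$, with $C=C(d)$. If
$f_i$ denotes the sum over trees of height at most $i$, then $f_0=1$ and
\[
 f_{i+1}=\prod_{\text{labels}}(1+\sqrt\rho\,\gamma_kf_i)\le\exp(Cn\sqrt\rho\,f_i).
\]
So $f\le e$ provided that $Cn\sqrt\rho\le1/e$.

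Let $\Lambda\uparrow\R^d$. The status at time $t$ of each point of $Q_0$
eventually stabilizes, so Fatou's lemma gives $r(t)|Q_0|\le e\rho$. Taking
$n=\lfloor1/(eC\sqrt\rho)\rfloor$, we conclude that
\[
 \theta_d(\rho)\le r(2^n)=O(\rho\,2^{-nd}).\qedhere
\]
\end{proof}

On the line, a red point shields its red neighbor from one whole side of the
pond, and this is what made Proposition~\ref{shelter} exact. To reverse the tree
bound in higher dimensions, one would need to show that two nearby red points
tend to survive together over many scales.

\begin{problem*}
For $d\ge2$, does $\sqrt\rho\,\log\theta_d(\rho)$ converge to a finite limit as
$\rho\to0$?
\end{problem*}

\end{document}
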